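# Short proofs of Fukunaga's covering theorems for edge- and node-weighted trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukunaga stated two theorems for trees with weights on both edges and nodes: prize-collecting multicut has a 2-approximation algorithm, and prize-collecting edge dominating set is solvable in polynomial time. His arguments are long primal–dual analyses. We prove the first theorem in about a page. A linear program assigns an interval to every node and edge, and we cut the edges whose intervals meet a randomly shifted grid. The second theorem follows from a three-state recurrence. We also show that the original arguments are incorrect: they would bound the integrality gap of their linear program by 2 and 1 respectively, but the gaps are at least 16/7 and 4/3.

## 1. Introduction

Let $T=(V,E)$ be a tree with at least one edge and with weights $w:V\cup E\to\mathbb Q_{\ge0}$. We are given nonempty *demand sets* $D_1,\dots,D_k\subseteq E$ with penalties $\pi_1,\dots,\pi_k\in\mathbb Q_{\ge 0}$. For $F\subseteq E$, let $V(F)$ be the set of ends of edges in $F$, and put

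$$W(F)=w(F)+w(V(F)),\qquad \Pi(F)=\sum_{i:\,F\cap D_i=\emptyset}\pi_i .$$

The goal is to minimize $W(F)+\Pi(F)$. We write $\mathrm{OPT}$ for the minimum. There are two cases of interest.

- In **prize-collecting multicut**, $D_i$ is the path between a given pair of distinct nodes.
- In **prize-collecting edge dominating set (EDS)**, each edge $e$ gives a demand set with penalty $\pi_e$. The set consists of $e$ and all edges sharing an end with $e$.

We prove both main theorems of Fukunaga [3].

**Theorem A** ([3, Theorem 2]). *Prize-collecting multicut in edge- and node-weighted trees has a deterministic polynomial-time 2-approximation algorithm. In fact, one can find $F$ with $W(F)+2\Pi(F)\le 2\,\mathrm{OPT}$.*

**Theorem B** ([3, Theorem 1]). *Prize-collecting EDS in edge- and node-weighted trees can be solved exactly in polynomial time. In fact, $O(|V|)$ additions and comparisons suffice.*

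The second sentence of each theorem goes slightly beyond the statement in [3]. Mandatory demands are covered too: give them a penalty larger than $2W(E)$, which neither algorithm will pay.

### Previous work

For edge weights alone, Garg, Vazirani and Yannakakis [4] gave a primal–dual 2-approximation for multicut in trees. They also showed that the problem contains vertex cover. Levin and Segev [8] gave a Lagrangian-multiplier-preserving 2-approximation for the prize-collecting version, which is the form of guarantee in Theorem A. They, and Golovin, Nagarajan and Singh [5], also gave short LP-rounding proofs of the factor 2. Kamiyama [7] solved prize-collecting EDS in edge-weighted trees.

With node weights, the only earlier argument for Theorem A that I know is Fukunaga's. It recursively redistributes dual variables, adds cascades of edges, and then analyzes a special deletion phase. His argument for Theorem B is a primal–dual induction with several cases. Polynomial solvability in Theorem B also falls under the general theory of dynamic programming on trees [1, 2].

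### What is new

1. The main contribution is the interval relaxation in Section 2 and the resulting two-lemma proof of Theorem A. It needs no dual solution, deletion phase or reduction for penalties. Its only outside ingredient is that linear programs are solvable in polynomial time.
2. Section 3 proves Theorem B by an explicit recurrence. The method is standard, and I claim no novelty for it.
3. Section 4 gives counterexamples to the LP bounds on which both arguments in [3] rest. It also gives an LP for EDS that is exact. This section is not needed for Theorems A and B.

Splitting a demand path at its highest node is the idea used in [5, 8]. Cutting a rooted tree at randomly shifted, equally spaced depths is folklore; see, for example, [6, §4.1]. In that argument, the edges of a root-to-leaf path occupy intervals laid end to end. Our new step is to let the LP position the intervals and allow them to overlap, so that consecutive edges can share the cost of their common node.

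## 2. Multicut: proof of Theorem A

Root $T$ at a leaf $r$. For edges $e$ and $f$, write $e\to f$ if the lower end of $e$ is the upper end of $f$. Splitting the path $D_i$ at its highest node gives one or two nonempty descending paths, its *legs*.

The LP chooses an interval $I_t=[a_t,b_t)$ of the real line for each $t\in V\cup E$. For a leg $L=(e_1\to\dots\to e_m)$, define

$$\operatorname{span}(L)=b_{e_m}-a_{e_1}.$$

The LP minimizes

$$\sum_{t\in V\cup E}w(t)\,(b_t-a_t)+\sum_{i=1}^k\pi_i z_i$$

over real $a,b$ and $z\ge0$, subject to

$$a_v\le a_e\le b_e\le b_v\qquad\text{whenever $v$ is an end of $e$},\tag{1}$$

$$a_f\le b_e\qquad\text{whenever } e\to f,\tag{2}$$

$$z_i+\sum_{L\text{ a leg of }D_i}\operatorname{span}(L)\ge1\qquad\text{for every } i.\tag{3}$$

Constraint (1) says that a node's interval contains those of its edges. Constraint (2) says that descending a path never jumps forward over a gap. The LP has $O(|V|+k)$ variables and constraints, and its objective is nonnegative by (1). Let $\mathrm{LP}$ denote its optimal value.

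**Lemma 1.** *The LP is feasible, and $\mathrm{LP}\le\mathrm{OPT}$.*

*Proof.* Let $F\subseteq E$, and let $\chi$ be the indicator vector of $F\cup V(F)$. A *run* in a path is a maximal block of consecutive edges of $F$. For each edge $e$, let $b_e$ be the number of runs in the path from $r$ down to and including $e$. Put $a_e=b_e-\chi_e$.

Suppose $e\to f$. The edge $f$ starts a new run exactly when $f\in F$ and $e\notin F$. Hence $b_f=b_e+\chi_f-\chi_e\chi_f$ and $a_f=b_e-\chi_e\chi_f$. Since $b_e=a_e+\chi_e$, we get

$$a_e\le a_f\le b_e\le b_f=a_e+\max(\chi_e,\chi_f).\tag{4}$$

In particular, (2) holds.

For a node $v$, let $e$ be the edge above $v$, or the only edge at $v$ if $v=r$. Put $a_v=a_e$ and $b_v=a_e+\chi_v$. Then (1) holds for $v$ and $e$, because $\chi_e\le\chi_v$. Every other edge $f$ at $v$ satisfies $e\to f$ and $\max(\chi_e,\chi_f)\le\chi_v$. So (4) gives (1) for $v$ and $f$.

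By (4), both $a$ and $b$ are nondecreasing along a leg $L$. Thus $\operatorname{span}(L)\ge b_g-a_g=\chi_g\ge0$ for every edge $g$ of $L$. Therefore (3) holds if we set $z_i=1$ when $F\cap D_i=\emptyset$ and $z_i=0$ otherwise.

Finally, $b_t-a_t=\chi_t$ for every $t$, so this solution has value $W(F)+\Pi(F)$. ∎

Now fix an optimal LP solution. For $\theta\in[0,\tfrac12)$, define

$$\Gamma_\theta=\theta+\tfrac12\mathbb Z,\qquad F_\theta=\{e\in E: I_e\cap\Gamma_\theta\ne\emptyset\}.$$

**Lemma 2.** *If $\theta$ is uniform in $[0,\tfrac12)$, then $\mathbb E\,[\,W(F_\theta)+2\Pi(F_\theta)\,]\le2\,\mathrm{LP}$.*

*Proof.* An interval of length $\ell$ meets $\Gamma_\theta$ with probability $\min(1,2\ell)$.

If $t\in F_\theta\cup V(F_\theta)$, then $I_t$ meets $\Gamma_\theta$. For edges this is the definition, and for nodes it follows from (1). So $w(t)$ is paid with probability at most $2(b_t-a_t)$.

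It remains to show that $\pi_i$ is paid with probability at most $z_i$. We may assume $z_i<1$. By (3), some leg $e_1\to\dots\to e_m$ of $D_i$ has span at least $(1-z_i)/2$. So with probability at least $1-z_i$, there is a point $p\in\Gamma_\theta$ with

$$a_{e_1}\le p<b_{e_m}.$$

Given such a point, take the least $j$ with $p<b_{e_j}$. If $j=1$, then $a_{e_j}\le p$ directly. If $j>1$, then $a_{e_j}\le b_{e_{j-1}}\le p$ by (2). In both cases $p\in I_{e_j}$, so $e_j\in F_\theta\cap D_i$. ∎

**The algorithm.** Solve the LP. Let $\Theta\subset[0,\tfrac12)$ consist of $0$ and the residues modulo $\tfrac12$ of all $a_e$ and $b_e$. Among the at most $2|E|+1$ sets $F_\theta$ with $\theta\in\Theta$, output one that minimizes $W+2\Pi$.

The points of $\Theta$ divide $[0,\tfrac12)$ into left-closed, right-open intervals, and $F_\theta$ is constant on each of them. So the algorithm examines every possible $F_\theta$. By Lemmas 2 and 1, its output $F$ satisfies

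$$W(F)+\Pi(F)\le W(F)+2\Pi(F)\le2\,\mathrm{LP}\le2\,\mathrm{OPT}.$$

This proves Theorem A. It also shows that the interval LP has integrality gap at most 2. ∎

## 3. Edge domination: proof of Theorem B

Root $T$ anywhere. For a rooted subtree $R$ with root $v$, an edge set $F\subseteq E(R)$ and a node set $U\subseteq V(R)$, put

$$c(F,U)=w(F)+w(U)+\sum_{e\in E(R)\text{ with no end in }U}\pi_e .$$

An edge is dominated by $F$ exactly when it has an end in $V(F)$. So the EDS objective on $R$ is $c(F,V(F))$. Define the following minima over $F\subseteq E(R)$:

$$A=\min_{F:\,v\notin V(F)}c(F,V(F)),\qquad B=\min_{F:\,v\in V(F)}c(F,V(F)),\qquad C=\min_F\,c(F,V(F)\cup\{v\}).$$

The optimum on $R$ is $\min(A,B)$. The value $C$ describes the situation in which a chosen edge outside $R$ touches $v$.

If $R$ is a single node, then $(A,B,C)=(0,\infty,w(v))$.

Otherwise, let $e=vu$ join $v$ to a child $u$. Deleting $e$ leaves a tree $R_1$ rooted at $v$ and a tree $R_2$ rooted at $u$. Let their values be $(A_1,B_1,C_1)$ and $(A_2,B_2,C_2)$. Then

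$$
\begin{aligned}
A&=A_1+\min(A_2+\pi_e,\;B_2),\\
B&=\min\bigl(B_1+\min(A_2,B_2),\;\;C_1+w(e)+C_2\bigr),\\
C&=\min\bigl(C_1+\min(A_2,B_2),\;\;C_1+w(e)+C_2\bigr).
\end{aligned}
$$

To verify these equations, split according to whether $e\in F$.

- If $e\in F$, then both $u$ and $v$ lie in $U$, whatever else is chosen. The two sides can be optimized independently, at total cost $C_1+w(e)+C_2$. This option is allowed for $B$ and $C$, but not for $A$.
- If $e\notin F$, then $R_1$ inherits the condition on $v$, contributing $A_1$, $B_1$ or $C_1$ respectively. The tree $R_2$ contributes $A_2$ or $B_2$. The penalty $\pi_e$ is due exactly when neither $u$ nor $v$ lies in $U$, which is the combination $A_1,A_2$.

Working upward and attaching one child at a time builds $T$ from single nodes in $|V|-1$ such steps. Each step takes a constant number of additions and comparisons. Tracing back the minimizing choices gives an optimal $F$. ∎

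## 4. The original relaxation

Both arguments in [3] use the following relaxation, which we call $P$. It has nonnegative variables $x_t$ for $t\in V\cup E$, $z_i$ for each demand, and $y_{i,e}$ for $e\in D_i$. It minimizes $\sum_t w(t)x_t+\sum_i\pi_iz_i$ subject to

$$z_i+\sum_{e\in D_i}y_{i,e}\ge1,\qquad y_{i,e}\le x_e,\qquad \sum_{e\in D_i:\,e\ni v}y_{i,e}\le x_v$$

for all demands $i$, edges $e\in D_i$ and nodes $v$.

Sections 4 and 5 of [3] compare the algorithms' outputs with feasible dual solutions of $P$. By weak duality, they would give $\mathrm{OPT}\le\operatorname{val}(P)$ for EDS and $\mathrm{OPT}\le2\operatorname{val}(P)$ for multicut. We show that both inequalities are false, so no proof of Theorems A and B can retain them. These comments concern the arXiv text of [3]; I have not examined the published versions.

**Proposition 3.** *There is a prize-collecting EDS instance on a path with $\mathrm{OPT}=2$ and $\operatorname{val}(P)\le3/2$.*

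*Proof.* Take a path with consecutive edges $e_1,e_2,e_3,e_4$. Its three inner nodes have weight 1, and all other weights are 0. The edges $e_2,e_3$ have penalty 2, and $e_1,e_4$ have penalty 0.

A solution that avoids the positive penalties meets both $\{e_1,e_2,e_3\}$ and $\{e_2,e_3,e_4\}$. It therefore contains $e_2$, or $e_3$, or both $e_1$ and $e_4$. In each case it touches at least two inner nodes. The set $\{e_2\}$ costs 2, so $\mathrm{OPT}=2$.

In $P$, set every $x_t=\tfrac12$. Serve the first of these two demands with $y=\tfrac12$ on $e_1$ and $e_3$. Serve the second with $y=\tfrac12$ on $e_2$ and $e_4$. Set $z=1$ for the two demands of penalty 0, and set all other variables to 0. This is feasible and has value $3/2$. ∎

**Proposition 4.** *For every $N\ge2$, there is a tree multicut instance with all demands mandatory such that*

$$\operatorname{val}(P)\le\tfrac78N^2\qquad\text{and}\qquad\mathrm{OPT}\ge(N-1)(2N-1).$$

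For $N=12$ the two bounds are 126 and 253, so the gap already exceeds 2. Their ratio tends to $16/7$ as $N\to\infty$.

*Proof.* A root $r$ has children $u_1,\dots,u_N$, each of weight $N$. From each $u_j$ hang $N$ *arms*. An arm is a path $u_j,p,q,s,t$ with four nodes of its own, where $w(p)=w(q)=w(t)=1$. All other weights are 0. The demand pairs are:

- (I) the $q$-nodes of any two arms hanging from different children of $r$;
- (II) the $t$-nodes of any two distinct arms hanging from the same child of $r$.

*The fractional solution.* Set $z=0$. Set $x=\tfrac14$ on all nodes $u_j$, $p$ and $q$. Set $x=\tfrac18$ on all nodes $t$, and $x=1$ on everything of weight 0. Each demand path has two symmetric halves. On each half, use these values of $y$:

| Demand type | $ru_j$ | $u_jp$ | $pq$ | $qs$ | $st$ |
|---|---|---|---|---|---|
| (I) | 1/4 | 0 | 1/4 | – | – |
| (II) | – | 1/8 | 0 | 1/4 | 1/8 |

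Each half carries a total of $\tfrac12$, so every demand is covered. A type (I) demand puts load $\tfrac14$ on each of its nodes $u_j,p,q$. A type (II) demand puts load $\tfrac18+\tfrac18$ on $u_j$, and loads $\tfrac18,\tfrac14,\tfrac18$ on $p,q,t$ respectively. So the solution is feasible. Its value is

$$\tfrac14N^2+\left(\tfrac14+\tfrac14+\tfrac18\right)N^2=\tfrac78N^2.$$

*The integral lower bound.* Let $F$ be a multicut. By (I), for all but at most one index $j$, the set $F$ separates every $q$-node below $u_j$ from $r$. Fix such an index $j$.

- If $u_j\notin V(F)$, then $F$ contains the edge $pq$ of every arm at $u_j$. The ends of these edges weigh $2N$.
- If $u_j\in V(F)$, then $u_j$ contributes $N$. By (II), at least $N-1$ arms at $u_j$ contain an edge of $F$. Every edge of an arm touches its $p$, $q$ or $t$, so these arms contribute at least $N-1$ more.

Thus at least $N-1$ disjoint subtrees each contribute at least $2N-1$. ∎

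For multicut, the interval LP of Section 2 has the gap bound that was claimed for $P$. For EDS, the following LP has the exactness that was claimed for $P$.

**Proposition 5.** *For prize-collecting EDS on a tree, $\mathrm{OPT}$ equals the minimum of $\sum_t w(t)x_t+\sum_e\pi_ez_e$ over $x,z\ge0$ satisfying*

$$x_e\le x_v\le1\ \ (v\text{ an end of }e),\qquad x_v\le\sum_{e\ni v}x_e\ \ (v\in V),\qquad z_e+x_u+x_v-x_e\ge1\ \ (e=uv\in E).$$

*Proof.* Given $F$, let $x$ indicate $F\cup V(F)$ and let $z$ indicate the undominated edges. This is a feasible solution with the same cost as $F$.

Conversely, let $(x,z)$ be feasible. We use the standard device of gluing local distributions along a tree. We construct sets $S_t\subseteq[0,1)$, each a finite union of half-open intervals of total length $|S_t|=x_t$, such that

$$S_v=\bigcup_{e\ni v}S_e\quad(v\in V),\qquad |S_u\cup S_v|=\min(1,\;x_u+x_v-x_e)\quad(e=uv).\tag{5}$$

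Start with $S_r=[0,x_r)$ at a root $r$ and work downward. Suppose $S_u$ has been chosen and contains the set of the edge above $u$, if there is one. By the second constraint, the rest of $S_u$ has length at most $\sum_f x_f$, where $f$ ranges over the edges from $u$ to its children. Divide that rest into pieces of length at most $x_f$, one for each $f$. Enlarge each piece within $S_u$ to a set $S_f$ of length $x_f$, which is possible because $x_f\le x_u$.

For each such edge $f=uv$, obtain $S_v$ from $S_f$ by adding length $x_v-x_f$, using points outside $S_u$ for as long as any remain. This gives (5).

Now choose $\theta$ uniformly in $[0,1)$ and let $F=\{e:\theta\in S_e\}$. By (5), each weight $w(t)$ is paid with probability $x_t$. Each penalty $\pi_e$, for $e=uv$, is paid with probability $1-|S_u\cup S_v|\le z_e$. Hence some $F$ costs at most the value of $(x,z)$. ∎
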